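\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\defs}{\coloneqq}

\title{The critical diffusion exponent in a parabolic--elliptic chemotaxis--consumption model with logarithmic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We determine the critical exponent for blow-up in the system
\begin{align*}
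  n_t &= \nabla\cdot\big((1+n)^{m-1}\nabla n\big)+\chi\nabla\cdot\Big(\frac nc\nabla c\Big),\\
  0 &= \Delta c-nc
\end{align*}
in bounded domains $\Om\subset\R^N$, $N\ge3$, with no flux of $n$ through the boundary and a Robin or Dirichlet condition for $c$. If
\[
  m<\frac32-\frac1N,
\]
a range which contains linear diffusion, then for every $\chi>0$ there are radial solutions of arbitrarily small mass which blow up in finite time. If $m\ge\frac32-\frac1N$, then all solutions in all smooth domains are global and bounded, and this remains true for attractive and matrix-valued sensitivities. In particular, the critical exponent is not accompanied by a critical mass.
\end{abstract}

\section{Introduction}

\textbf{Consumption and logarithmic sensitivity.}
In the description of bacterial bands by Keller and Segel \cite{KS}, cells of density $n$ consume a substance of concentration $c$ and react to relative changes of $c$. Models of this kind belong to the family
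\begin{equation}\label{family}
  \begin{cases}
    n_t=\nabla\cdot\big(D(n)\nabla n-nS\nabla c\big),\\
    \tau c_t=\Delta c-nc,
  \end{cases}
\end{equation}
the prototypical choices being $D(n)=(1+n)^{m-1}$ and $S=\frac\chi c$ (attraction) or $S=-\frac\chi c$ (repulsion), with $\chi>0$. A survey is given in \cite{LW}.

For $\tau=1$, homogeneous Neumann conditions and constant $S$, global classical solvability with linear diffusion has recently been obtained in every dimension \cite{SWY}. Less is known for $S=\frac\chi c$. Here locally bounded global solutions exist if $m>1+\frac N4$ \cite{Lankeit}, and generalized solutions exist if $m>\frac32-\frac1N$ \cite{YanLi}. The latter condition also appears in earlier work on nonsingular sensitivities \cite{FanJin}. In these papers it is a sufficient condition, not matched by a blow-up result.\\

\textbf{The elliptic signal equation.}
If $\tau=0$, the signal has to be supplied through the boundary. Fuest, Lankeit and Mizukami \cite{FLM} used the Robin condition of \cite{BL} for this purpose and proved boundedness in all dimensions for $D\equiv S\equiv1$. Their central observation is that the elliptic equation can be inserted into the taxis integral which occurs in $\ddt\io n^p$. This produces a bulk term of known sign and a boundary term governed by the boundary condition.

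For attraction with Dirichlet data, boundedness of radial solutions has been studied in \cite{YangAhn} and \cite{Winkler}, and the steady states for $S=\frac\chi c$ in \cite{AhnLankeit}.\\

\textbf{Repulsion and blow-up.}
If the cells avoid the substance they consume, they gather where they have already depleted it. Wang and Winkler \cite{WW} showed that this feedback can cause blow-up: for $\tau=0$, $S=-\frac1c$ and Dirichlet data in a ball of dimension $N\ge2$, some radial solutions blow up in finite time whenever $m<1$.

Subsequent work has dealt with $S\equiv-1$. In that case $m=1$ is critical for radial solutions in the plane \cite{AW}. For $N\ge3$, radial solutions are bounded if $m>1$ and can blow up if $m<\frac2N$ \cite{AKK}. Planar blow-up for superlinear sensitivities was found in \cite{ZengLi}. Each of these blow-up results needs either a diffusivity which decays at large densities or a taxis flux which is superlinear in $n$.

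To the best of our knowledge, it has remained open whether the system of \cite{WW} admits blow-up for linear diffusion when $N\ge3$, and what its critical exponent is. We answer both questions. We consider
\begin{equation}\label{system}
  \begin{cases}
    n_t=\nabla\cdot\big(D(n)\nabla n-nS(x,n,c)\nabla c\big) & \text{in }\Om\times(0,T),\\
    0=\Delta c-nc & \text{in }\Om\times(0,T),\\
    \big(D(n)\nabla n-nS(x,n,c)\nabla c\big)\cdot\nu=0 & \text{on }\partial\Om\times(0,T),\\
    c\text{ satisfies \eqref{B}} & \text{on }\partial\Om\times(0,T),\\
    n(\cdot,0)=n_0 & \text{in }\Om,
  \end{cases}
\end{equation}
where
\begin{equation}\label{Om}
  N\ge3,\qquad \Om\subset\R^N\text{ is a smoothly bounded domain.}\tag{$\Om$}
\end{equation}
With given $\gamma>0$ and $0<g\in C^2(\partial\Om)$, the boundary condition is a fixed one of the two conditions
\begin{equation}\label{B}
  \partial_\nu c=(\gamma-c)g\qquad\text{or}\qquad c=\gamma.\tag{B}
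\end{equation}
The remaining ingredients are subject to
\begin{equation}\label{H}
  \begin{cases}
    0<D\in C^2([0,\infty)),\qquad 0\le n_0\in C^\beta(\Ombar)\text{ for some }\beta\in(0,1),\\
    S\in C^2\big(\Ombar\times[0,\infty)\times(0,\infty);\R^{N\times N}\big),\\
    |S(x,\xi,\eta)|\le\frac\chi\eta\quad\text{for all }(x,\xi,\eta)\text{ and some }\chi>0,
  \end{cases}\tag{H}
\end{equation}
where $|S|$ is the operator norm. By a solution on $(0,T)$ we mean a pair
\begin{equation}\label{class}
  0\le n\in C^0(\Ombar\times[0,T))\cap C^{2,1}(\Ombar\times(0,T)),\qquad 0<c\in C^{2,0}(\Ombar\times(0,T))
\end{equation}
which satisfies \eqref{system} pointwise. Lemma~\ref{lem:local} provides a unique solution with maximal existence time $\Tm\in(0,\infty]$.

Our first result gives boundedness up to and including the exponent $\frac32-\frac1N$.

\begin{thm}\label{th:bdd}
Assume \eqref{Om} and \eqref{H}, and suppose that
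\[
  D(\xi)\ge k_D(1+\xi)^{m-1}\quad\text{for all }\xi\ge0,\qquad\text{with some }k_D>0\text{ and }m\ge\frac32-\frac1N.
\]
Then $\Tm=\infty$, and $n$, $\frac1c$ and $\nabla c$ are bounded in $\Om\times(0,\infty)$.
\end{thm}

The second result shows that every smaller exponent permits blow-up.

\begin{thm}\label{th:blowup}
Let $N\ge3$, $\Om=B_R(0)$ and $\chi>0$. Let $g$ be constant and $S(x,\xi,\eta)=-\frac\chi\eta\,\mathrm{Id}$, and suppose that $0<D\in C^2([0,\infty))$ fulfils
\[
  D(\xi)\le K_D(1+\xi)^{m-1}\quad\text{for all }\xi\ge0,\qquad\text{with some }K_D>0\text{ and }m<\frac32-\frac1N.
\]
For every $M_0>0$ there is $r_*\in(0,R)$, independent of $\gamma$ and $g$, with the following property. If $n_0$ is radially symmetric, is as in \eqref{H} and satisfies
\[
  \int_{B_{r_*}(0)}n_0\ge M_0,
\]
then $\Tm<\infty$ and $\limsup_{t\nearrow\Tm}\|n(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{thm}

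\begin{remark}
(i) For $D(n)=(1+n)^{m-1}$ and $S=-\frac\chi c$ in a ball, with constant $g$, all solutions are thus global and bounded if and only if $m\ge\frac32-\frac1N$. In three dimensions the threshold is $\frac76$. Theorem~\ref{th:blowup} adds the interval $1\le m<\frac32-\frac1N$ to the blow-up range of \cite{WW}.

(ii) For signal production, the critical exponent $2-\frac2N$ comes with a critical mass \cite{BCL}. Theorem~\ref{th:bdd} shows that this phenomenon is absent here.

(iii) The blow-up result concerns repulsion and $\tau=0$. We make no claim about the optimality of the exponent for attraction or for $\tau=1$.
\end{remark}

\paragraph{Plan of the paper.}
We follow the idea of \cite{FLM} to evaluate taxis integrals by means of the elliptic equation. For $w\defs\log c$, this equation reads
\begin{equation}\label{riccati}
  n=\Delta w+|\nabla w|^2.
\end{equation}
The following heuristic, on which no proof relies, explains the results. Where $n$ is large, \eqref{riccati} suggests $|\nabla w|\approx\sqrt n$. Diffusion and taxis then balance for the profile $|x|^{-1/(3/2-m)}$, which is integrable near the origin precisely if $m<\frac32-\frac1N$. At the critical exponent, truncations of this profile can hold any mass by spreading it over many dyadic density levels.

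In Section~\ref{sec:ex} we test \eqref{riccati} with functions of $n$ and obtain an upper bound for the taxis term. The boundary integral has a favourable sign under either condition in \eqref{B}. At the critical exponent, the usual $L^p$ argument would need small mass. We instead consider the mass above a variable density level (Lemma~\ref{lem:odi}) and compare it with a logarithmic barrier (Lemma~\ref{lem:barrier}). At a contact point, the slope of the barrier determines the mass near that level, and this slope can be chosen small. A Moser iteration then proves Theorem~\ref{th:bdd}.

In Section~\ref{sec:blowup} we insert \eqref{riccati} into the taxis term of a moment functional and obtain a superlinear lower bound (Lemma~\ref{lem:taxis}). The functional is nonlinear in the accumulated mass, which makes it possible to control superlinear diffusion without a pointwise bound for $n$ (Lemma~\ref{lem:moment}). Appendix~\ref{sec:linear} states the linear parabolic theory that we use.

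\section{Local and global existence}\label{sec:ex}

\subsection{A priori estimates for \texorpdfstring{$c$}{c}}

We begin with the problem
\begin{equation}\label{ceq}
  0=\Delta c-nc\quad\text{in }\Om,\qquad c\text{ satisfies \eqref{B} on }\partial\Om
\end{equation}
for a given function $n$. Since the sensitivity is singular, we also need a lower bound for $c$.

\begin{lemma}\label{lem:c}
Assume \eqref{Om} and let $q>N$. For every nonnegative $n\in C^0(\Ombar)$, problem \eqref{ceq} has a unique solution $c\in W^{2,q}(\Om)$, and $\partial_\nu c\ge0$ on $\partial\Om$. For each $\Lambda>0$ there is $C>0$ such that $\|n\|_{L^q(\Om)}\le\Lambda$ implies
\begin{equation}\label{c:bounds}
  \frac1C\le c\le\gamma\quad\text{in }\Ombar\qquad\text{and}\qquad\|c\|_{W^{2,q}(\Om)}\le C,
\end{equation}
and such that the solutions $c_1,c_2$ belonging to two such functions $n_1,n_2$ satisfy
\begin{equation}\label{c:diff}
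  \|c_1-c_2\|_{W^{1,2}(\Om)}\le C\|n_1-n_2\|_{L^2(\Om)},\qquad\|c_1-c_2\|_{W^{2,q}(\Om)}\le C\|n_1-n_2\|_{L^q(\Om)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G\varphi$ denote the solution of $-\Delta z=\varphi$ under the homogeneous version of \eqref{B}, that is, $\partial_\nu z+gz=0$ or $z=0$. The operator $G$ preserves nonnegativity and is bounded from $L^q(\Om)$ to $W^{2,q}(\Om)\hookrightarrow C^1(\Ombar)$, see \cite[Chapter~2]{Grisvard}. Under the same boundary condition, $-\Delta+n$ is coercive, uniformly with respect to $n\ge0$. Hence \eqref{ceq} has a unique weak solution, and the weak comparison principle holds.

The constant $\gamma$ is a supersolution. With $z\defs Gn\ge0$, the function $\underline c\defs\gamma\mathrm e^{-z}$ is a subsolution. Indeed, $\Delta\underline c=(n+|\nabla z|^2)\underline c\ge n\underline c$. On the boundary, $\underline c=\gamma$ in the Dirichlet case, while in the Robin case
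\[
  \partial_\nu\underline c=\gamma gz\mathrm e^{-z}\le\gamma g(1-\mathrm e^{-z})=(\gamma-\underline c)g.
\]
Thus $\gamma\mathrm e^{-z}\le c\le\gamma$. As $\gamma-c=G(nc)$, we obtain \eqref{c:bounds}. Moreover, $c\le\gamma$ and \eqref{B} imply $\partial_\nu c\ge0$.

The difference $\tilde c\defs c_1-c_2$ solves $-\Delta\tilde c+n_1\tilde c=(n_2-n_1)c_2$ with homogeneous boundary data. Coercivity gives the first part of \eqref{c:diff}. By comparison, $|\tilde c|\le\gamma G|n_1-n_2|$, so the second part follows from $\tilde c=G\big((n_2-n_1)c_2-n_1\tilde c\big)$.
\end{proof}

The next lemma is a logarithmic Caccioppoli inequality, of the kind familiar from Moser's proof of the Harnack inequality \cite{Moser}. The sign of $\partial_\nu c$ allows us to use it without a cutoff at the boundary. The case $f\equiv1$ appears in \cite{AhnLankeit}.

\begin{lemma}\label{lem:cacc}
Assume \eqref{Om}, let $n$ and $c$ be as in Lemma~\ref{lem:c} and put $w\defs\log c$. Then
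\[
  \io f^2|\nabla w|^2\le2\io f^2n+4\io|\nabla f|^2\qquad\text{for all }f\in W^{1,\infty}(\Om).
\]
\end{lemma}

\begin{proof}
We multiply \eqref{riccati} by $f^2$ and integrate by parts:
\[
  \io f^2|\nabla w|^2=\io f^2n+2\io f\nabla f\cdot\nabla w-\int_{\partial\Om}f^2\,\frac{\partial_\nu c}c.
\]
The boundary integral is nonnegative, and $2f\nabla f\cdot\nabla w\le\frac12f^2|\nabla w|^2+2|\nabla f|^2$.
\end{proof}

\subsection{Local solutions}

Local solvability is obtained by a standard fixed point argument; for related problems compare \cite{FLM,Winkler}. From now on we write $A(\xi)\defs\int_0^\xi D$.

\begin{lemma}\label{lem:local}
Assume \eqref{Om} and \eqref{H}. There are $\Tm\in(0,\infty]$ and a solution of \eqref{system} on $(0,\Tm)$, unique in the class \eqref{class}, such that
\begin{equation}\label{ext}
  \Tm=\infty\qquad\text{or}\qquad\limsup_{t\nearrow\Tm}\|n(\cdot,t)\|_{L^\infty(\Om)}=\infty.
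\end{equation}
Moreover, $\io n(\cdot,t)=\io n_0$ for all $t\in(0,\Tm)$. In the situation of Theorem~\ref{th:blowup}, the solution is radially symmetric.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $K\defs\|n_0\|_{L^\infty(\Om)}+1$, $T\in(0,1]$ and
\[
  X\defs\{\tilde n\in C^0(\Ombar\times[0,T]):0\le\tilde n\le K\}.
\]
For $\tilde n\in X$, let $c(\cdot,t)$ solve \eqref{ceq} with $\tilde n(\cdot,t)$ in place of $n$, and put $d\defs D(\tilde n)$ and $b\defs S(\cdot,\tilde n,c)\nabla c$. By Lemma~\ref{lem:c}, the functions $d$, $\frac1d$ and $b$ are bounded uniformly with respect to $\tilde n$, and they depend continuously on $\tilde n$ in the supremum norm.

Let $n$ be the solution of the linear problem \eqref{linear}. By Lemma~\ref{lem:linear}(i), $n\ge0$ and $\|n\|_{C^{\theta,\theta/2}(\Ombar\times[0,T])}\le C_1$, with $\theta$ and $C_1$ independent of $\tilde n$ and $T$. If $C_1T^{\theta/2}\le1$, then $\tilde n\mapsto n$ maps $X$ into a compact subset of $X$. This map is continuous, because by the energy estimate we may pass to the limit in the weak formulation, and weak solutions of \eqref{linear} are unique. Schauder's theorem yields a fixed point $n$.

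\emph{Regularity.} By \eqref{c:bounds} and \eqref{c:diff}, the functions $c$ and $\nabla c$ are H\"older continuous in space and time, and hence so are $d$ and $b$. Lemma~\ref{lem:linear}(ii) shows that for each $t_0>0$ we have $n\in C^{1+\theta,(1+\theta)/2}(\Ombar\times[t_0,T])$ for some $\theta\in(0,1)$. By \eqref{c:diff}, $t\mapsto c(\cdot,t)\in C^1(\Ombar)$ is then H\"older continuous on $[t_0,T]$ with exponent $\frac{1+\theta}2$. Elliptic Schauder estimates \cite[Theorems~6.6 and~6.30]{GT} bound $c(\cdot,t)$ in $C^{2+\theta}(\Ombar)$, so by interpolation the second derivatives of $c$ are H\"older continuous in space and time. Now Lemma~\ref{lem:linear}(iii) gives \eqref{class}. Conservation of mass follows by integration.

\emph{Uniqueness.} Let $(n_i,c_i)$, $i=1,2$, be solutions, and put $b_i\defs S(\cdot,n_i,c_i)\nabla c_i$. As $n_1-n_2$ has mean zero, we can solve $-\Delta\psi=n_1-n_2$ with $\partial_\nu\psi=0$ and $\io\psi=0$. On each compact time interval, Lemma~\ref{lem:c} yields $C_2,C_3>0$ such that
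\begin{align*}
  \frac12\ddt\io|\nabla\psi|^2
  &=-\io\big(A(n_1)-A(n_2)\big)(n_1-n_2)+\io(n_1b_1-n_2b_2)\cdot\nabla\psi\\
  &\le-\frac1{C_2}\|n_1-n_2\|_{L^2(\Om)}^2+C_2\|n_1-n_2\|_{L^2(\Om)}\|\nabla\psi\|_{L^2(\Om)}
  \le C_3\io|\nabla\psi|^2.
\end{align*}
Since $\psi(\cdot,0)=0$, Gr\"onwall's lemma gives $n_1=n_2$ and thus $c_1=c_2$. Uniqueness also implies the symmetry statement.

\emph{Extension.} Suppose that the maximal solution is bounded and $\Tm<\infty$. Then $d$, $\frac1d$ and $b$ are bounded, and Lemma~\ref{lem:linear}(i) bounds $n(\cdot,t)$ in a H\"older space for $t<\Tm$. The existence time constructed above depends only on such a bound. Hence the solution can be continued beyond $\Tm$, a contradiction.
\end{proof}

\subsection{A priori estimates for \texorpdfstring{$n$}{n}}

For the rest of this section, $(n,c)$ is the solution from Lemma~\ref{lem:local} and $w=\log c$. We put
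\[
  \alpha\defs\frac12-\frac1N\in\Big(0,\frac12\Big)\qquad\text{and}\qquad p\defs2N\ge6.
\]
The hypothesis of Theorem~\ref{th:bdd} implies
\begin{equation}\label{Dlow}
  D(\xi)\ge k_D(1+\xi)^\alpha\qquad\text{for all }\xi\ge0,
\end{equation}
and only this will be used. For $\sigma\ge0$ we define
\[
  h(\sigma)\defs\begin{cases}\sigma^p,&\sigma\le1,\\ \sigma^{-p},&\sigma>1,\end{cases}\qquad
  \Phi(\sigma)\defs\int_0^\sigma(\sigma-\xi)h(\xi)\,\mathrm d\xi,\qquad
  \Psi(\sigma)\defs\int_0^\sigma\xi h(\xi)\,\mathrm d\xi.
\]
Then $\Phi''=h$ and $\Psi(\sigma)=\sigma\Phi'(\sigma)-\Phi(\sigma)$. On $[0,1]$ we have $\Phi(\sigma)=\frac{\sigma^{p+2}}{(p+1)(p+2)}$ and $\Psi(\sigma)=\frac{\sigma^{p+2}}{p+2}$. Since $\Phi$ is convex with $\Phi'\le\frac1{p+1}+\frac1{p-1}\le1$, and $\Psi$ is increasing with $\Psi\le\frac1{p+2}+\frac1{p-2}\le1$, it follows that
\begin{align}
  &\Phi(\sigma)\le\min\{\sigma,\sigma^{p+2}\}\quad\text{for }\sigma\ge0,\qquad
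  \Phi(\sigma)\ge\frac\sigma{(p+1)(p+2)}\quad\text{for }\sigma\ge1,\label{Phi}\\
  &\frac{\min\{\sigma,1\}^{p+2}}{p+2}\le\Psi(\sigma)\le1\quad\text{for }\sigma\ge0.\label{Psi}
\end{align}
As a smoothed version of the mass above the level $s$ we use
\[
  Y(s,t)\defs s\io\Phi\Big(\frac{n(\cdot,t)}s\Big),\qquad s\ge1,\ t\in[0,\Tm).
\]
We first estimate its time derivative.

\begin{lemma}\label{lem:odi}
Assume \eqref{Om}, \eqref{H} and \eqref{Dlow}. There are $L\ge1$ and $C>0$ such that
\begin{equation}\label{odi}
  s^{\alpha-1}\,Y_t(s,t)\le-\frac1C\Big(s\,\big|\{n(\cdot,t)>s\}\big|\Big)^{1-\frac2N}+Cs\io\Psi\Big(\frac{n(\cdot,t)}s\Big)+Cs^{-2N}
\end{equation}
for all $s\ge L$ and $t\in(0,\Tm)$.
\end{lemma}

\begin{proof}
As $\alpha>0$, we can fix $L\ge1$ such that
\begin{equation}\label{L}
  8p^2\chi^2L^{-2\alpha}\le k_D^2.
\end{equation}
For $s\ge L$ and $t\in(0,\Tm)$ we abbreviate
\[
  v\defs\frac{n(\cdot,t)}s,\qquad I\defs\io\frac{h(v)}s\,n^\alpha|\nabla n|^2,\qquad F(\xi)\defs\Big(\frac{h(\xi/s)}s\,\xi^{2-\alpha}\Big)^{\frac12}\quad\text{for }\xi\ge0.
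\]
Using the no-flux condition, the bounds $D(n)\ge k_Dn^\alpha$ and $|S\nabla c|\le\chi|\nabla w|$, and Young's inequality, we obtain
\begin{equation}\label{odi:1}
  Y_t=-\io\frac{h(v)}s\,\nabla n\cdot\big(D(n)\nabla n-nS\nabla c\big)\le-\frac{k_D}2I+\frac{\chi^2}{2k_D}\io F(n)^2|\nabla w|^2.
\end{equation}

To estimate the last integral, we apply Lemma~\ref{lem:cacc} to $f\defs F(\max\{n,L\})$. As $F$ increases on $[0,s]\supset[0,L]$, we have $F(n)^2\le f^2\le F(n)^2+F(L)^2$. On each of $(0,s)$ and $(s,\infty)$, the function $F$ is a multiple of a power whose exponent has modulus at most $p$. Hence $|F'(\xi)|\le pF(\xi)/\xi$ for $\xi\ne s$, and therefore
\[
  \io|\nabla f|^2\le p^2\int_{\{n>L\}}\frac{h(v)}s\,n^{-\alpha}|\nabla n|^2\le p^2L^{-2\alpha}I.
\]
Since $F(L)^2\le L^{p+2}s^{-p-1}$, Lemma~\ref{lem:cacc} and conservation of mass give
\[
  \io F(n)^2|\nabla w|^2\le2s^{2-\alpha}\io h(v)v^{3-\alpha}+2L^{p+2}s^{-p-1}\io n_0+4p^2L^{-2\alpha}I.
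\]
Here $h(v)v^{3-\alpha}\le\min\{v,1\}^{p+2}\le(p+2)\Psi(v)$ by \eqref{Psi}. In view of \eqref{L}, we infer from \eqref{odi:1} that
\begin{equation}\label{odi:2}
  Y_t\le-\frac{k_D}4I+C_1s^{2-\alpha}\io\Psi(v)+C_1s^{-p-1}
\end{equation}
with some $C_1>0$ independent of $s$ and $t$.

It remains to bound $I$ from below. Let $H\defs\min\{v,1\}^{\frac p2+2}$. As $\frac p2+2\le p$,
\[
  I\ge s^{1+\alpha}\int_{\{v<1\}}v^{p+2}|\nabla v|^2\ge\frac{s^{1+\alpha}}{p^2}\io|\nabla H|^2.
\]
We have $H=1$ on $\{n>s\}$ and $H^2\le(p+2)\Psi(v)$. The Sobolev inequality thus provides $C_2>0$ with
\[
  |\{n>s\}|^{1-\frac2N}\le\|H\|_{L^{\frac{2N}{N-2}}(\Om)}^2\le C_2\io|\nabla H|^2+C_2\io\Psi(v).
\]
Together with \eqref{odi:2} and $s^{1+\alpha}\le s^{2-\alpha}$, this yields $C>0$ such that
\[
  Y_t\le-\frac1Cs^{1+\alpha}|\{n>s\}|^{1-\frac2N}+Cs^{2-\alpha}\io\Psi(v)+Cs^{-p-1}.
\]
We multiply by $s^{\alpha-1}\le1$ and use $2\alpha=1-\frac2N$ to arrive at \eqref{odi}.
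\end{proof}

The first term on the right of \eqref{odi} dominates if the mass near the level $s$ is small and not negligible compared with $s\io\Psi(n/s)$. Both properties will hold where $Y$ touches a suitable barrier. The argument is related in spirit to the comparison of mass concentrations used for chemotaxis in \cite{DiazNagai}.

\begin{lemma}\label{lem:barrier}
Assume \eqref{Om}, \eqref{H} and \eqref{Dlow}. Then
\[
  \sup_{t\in(0,\Tm)}\|n(\cdot,t)\|_{L^q(\Om)}<\infty\qquad\text{for }q\defs N+\tfrac12.
\]
\end{lemma}

\begin{proof}
With $L$ and $C$ from Lemma~\ref{lem:odi}, we successively choose $\eps>0$, $s_0\ge L$ and $K\ge1$ such that
\begin{equation}\label{choices}
  (\eps N)^{\frac2N}<\frac1{4C^2},\qquad s_0^{-N}\le\eps,\qquad s_0^{-N-1}\io n_0^{p+2}<\frac\eps2,\qquad\eps\log\Big(1+\frac{K^N}{s_0^N}\Big)>\io n_0.
\end{equation}
We claim that
\begin{equation}\label{claim}
  Y(s,t)<B(s)\defs\eps\log\Big(1+\frac{K^N}{s^N}\Big)\qquad\text{for all }s\ge s_0\text{ and }t\in[0,\Tm).
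\end{equation}

For $s\ge1$ we have $B(s)\ge\frac\eps2s^{-N}$, whereas \eqref{Phi} gives
\[
  Y(s,t)\le\io n_0\qquad\text{and}\qquad Y(s,t)\le s^{-2N-1}\io n^{p+2}(\cdot,t).
\]
By \eqref{choices}, the inequality $Y<B$ therefore holds if $s=s_0$ or $t=0$. For each $T<\Tm$, it also holds for all sufficiently large $s$, uniformly in $t\in[0,T]$. If \eqref{claim} were false, there would hence be a first time $t>0$ at which $Y(\cdot,t)-B$ attains the maximum value $0$, and it would do so at some $s>s_0$. At this point,
\begin{equation}\label{contact}
  Y_t\ge0,\qquad s\partial_sY=s\partial_sB,\qquad(s\partial_s)^2Y\le(s\partial_s)^2B.
\end{equation}

Let $v\defs n(\cdot,t)/s$ and
\[
  \delta\defs-s\partial_sB=\frac{\eps NK^N}{s^N+K^N},\qquad\text{so that}\qquad\eps s^{-N}\le\delta\le\eps N\quad\text{and}\quad(s\partial_s)^2B\le N\delta.
\]
Differentiating under the integral, we find
\[
  s\partial_sY=-s\io\Psi(v)\qquad\text{and}\qquad(s\partial_s)^2Y=s\io\big(v\Psi'(v)-\Psi(v)\big).
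\]
Thus \eqref{contact} implies
\begin{equation}\label{contact2}
  s\io\Psi(v)=\delta\qquad\text{and}\qquad s\io v\Psi'(v)\le(N+1)\delta.
\end{equation}
We have $\Psi'\ge0$, and on $\{v\le1\}$ we have $v\Psi'(v)=(p+2)\Psi(v)=2(N+1)\Psi(v)$. The second part of \eqref{contact2} therefore shows that $s\int_{\{v\le1\}}\Psi(v)\le\frac\delta2$. By the first part and $\Psi\le1$,
\[
  s\,|\{n>s\}|\ge s\int_{\{v>1\}}\Psi(v)\ge\frac\delta2.
\]
Furthermore, $s^{-2N}\le\eps s^{-N}\le\delta$ by \eqref{choices}. Lemma~\ref{lem:odi} now gives
\[
  0\le s^{\alpha-1}Y_t\le-\frac1{2C}\,\delta^{1-\frac2N}+2C\delta,
\]
that is, $\delta^{2/N}\ge\frac1{4C^2}$. As $\delta\le\eps N$, this contradicts \eqref{choices}, and \eqref{claim} is proved.

From \eqref{Phi} and \eqref{claim} we conclude that
\[
  \int_{\{n(\cdot,t)>s\}}n(\cdot,t)\le(p+1)(p+2)\,\eps K^Ns^{-N}\qquad\text{for all }s\ge s_0\text{ and }t\in(0,\Tm).
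\]
For $s<s_0$, the left-hand side is at most $\io n_0$. The assertion follows from the identity
\[
  \io n^q=(q-1)\int_0^\infty s^{q-2}\Big(\int_{\{n>s\}}n\Big)\,\mathrm ds,
\]
because $1<q<N+1$.
\end{proof}

\subsection{Global boundedness. Proof of Theorem~\ref{th:bdd}}

The estimate of Lemma~\ref{lem:barrier} keeps $c$ away from zero. We can therefore finish by the Moser--Alikakos iteration \cite{Alikakos}, which also concludes the boundedness proof in \cite{FLM}.

\begin{lemma}\label{lem:moser}
Assume \eqref{Om}, \eqref{H} and \eqref{Dlow}. Then $n$, $\frac1c$ and $\nabla c$ are bounded in $\Om\times(0,\Tm)$.
\end{lemma}

\begin{proof}
Lemmata~\ref{lem:barrier} and~\ref{lem:c} bound $\frac1c$ and $\nabla c$, so that $|S\nabla c|\le C_1$ for some $C_1>0$. Let $k=2^j$ with $j\ge1$. Testing the first equation with $kn^{k-1}$ and using $D\ge k_D$ and Young's inequality, we obtain
\[
  \ddt\io n^k+k_D\io|\nabla n^{\frac k2}|^2\le\frac{C_1^2k^2}{2k_D}\io n^k\qquad\text{in }(0,\Tm).
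\]
By the Gagliardo--Nirenberg and Young inequalities, there is $C_2>0$ such that
\[
  \io\varphi^2\le\eta\io|\nabla\varphi|^2+C_2\eta^{-\frac N2}\Big(\io|\varphi|\Big)^2\qquad\text{for all }\varphi\in W^{1,2}(\Om)\text{ and }\eta\in(0,1].
\]
Taking $\varphi=n^{k/2}$ and $\eta$ a small multiple of $k^{-2}$, we find $C_3\ge1$, independent of $k$, with
\[
  \ddt\io n^k+\io n^k\le C_3k^{N+2}\Big(\io n^{\frac k2}\Big)^2\qquad\text{in }(0,\Tm).
\]
By ODE comparison, the numbers
\[
  U_j\defs\max\Big\{(1+|\Om|)\|n_0\|_{L^\infty(\Om)},\ \sup_{t\in(0,\Tm)}\|n(\cdot,t)\|_{L^{2^j}(\Om)}\Big\},\qquad j\ge0,
\]
satisfy $U_j\le(C_32^{j(N+2)})^{2^{-j}}U_{j-1}$ for $j\ge1$. Here $U_0$ is finite by conservation of mass, and the product of all these factors converges. Hence $\sup_jU_j<\infty$, and $n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bdd}]
The assumption on $D$ implies \eqref{Dlow}. Lemma~\ref{lem:moser} yields the asserted bounds on $(0,\Tm)$, and \eqref{ext} then shows that $\Tm=\infty$.
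\end{proof}

\section{Finite-time blow-up. Proof of Theorem~\ref{th:blowup}}\label{sec:blowup}

Throughout this section we are in the situation of Theorem~\ref{th:blowup}, and we write radial functions as functions of $r=|x|$. The upper bound for $D$ remains valid if $m$ is increased. Since $\frac32-\frac1N>1$, we may thus assume that $1\le m<\frac32-\frac1N$. Then
\begin{equation}\label{a}
  a\defs2+N(m-1)\qquad\text{satisfies}\qquad2\le a<\frac N2+1<N.
\end{equation}
Following \cite{JL}, we pass to the accumulated mass
\[
  M(r,t)\defs\int_0^r\rho^{N-1}n(\rho,t)\,\mathrm d\rho.
\]
With $w=\log c$, it solves
\begin{equation}\label{Meq}
  M_t=r^{N-1}(A(n))_r+\chi w_rM_r\qquad\text{in }(0,R)\times(0,\Tm).
\end{equation}
Here $w_r\ge0$, because $r^{N-1}c_r=\int_0^r\rho^{N-1}nc\,\mathrm d\rho$.

The first lemma shows that concentration of mass forces the taxis integral
\[
  J(\rho,t)\defs\int_0^\rho r^{a-1}w_r(r,t)M_r(r,t)\dr
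\]
to be large, however this mass is distributed in $B_\rho(0)$.

\begin{lemma}\label{lem:taxis}
For all $\rho\in(0,R]$ and $t\in(0,\Tm)$,
\begin{equation}\label{taxis}
  M(\rho,t)\le\Big(2\rho^{N-a}J(\rho,t)\Big)^{\frac12}+\Big(\frac{\rho^{N+2-2a}}{N+2-2a}\,J(\rho,t)^2\Big)^{\frac13}.
\end{equation}
\end{lemma}

\begin{proof}
We fix $t$ and let $Q\defs r^{N-1}w_r$. Then $Q\ge0$ and $Q=O(r^N)$ as $r\searrow0$, and \eqref{riccati} becomes
\begin{equation}\label{Q}
  M_r=Q_r+r^{1-N}Q^2.
\end{equation}
We insert \eqref{Q} into $J=J(\rho,t)$ and integrate by parts:
\begin{align*}
  J&=\int_0^\rho r^{a-N}QQ_r\dr+\int_0^\rho r^{a+1-2N}Q^3\dr\\
  &=\frac12\rho^{a-N}Q(\rho)^2+\frac{N-a}2\int_0^\rho r^{a-N-1}Q^2\dr+\int_0^\rho r^{a+1-2N}Q^3\dr.
\end{align*}
All three summands are nonnegative by \eqref{a}, so each is at most $J$. In particular, $Q(\rho)\le(2\rho^{N-a}J)^{1/2}$. Moreover, by H\"older's inequality,
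\[
  \int_0^\rho r^{1-N}Q^2\dr\le\Big(\int_0^\rho r^{a+1-2N}Q^3\dr\Big)^{\frac23}\Big(\int_0^\rho r^{N+1-2a}\dr\Big)^{\frac13}\le J^{\frac23}\Big(\frac{\rho^{N+2-2a}}{N+2-2a}\Big)^{\frac13},
\]
where we have used that $N+2-2a>0$. Integrating \eqref{Q} over $(0,\rho)$ now gives \eqref{taxis}.
\end{proof}

Next we let $\mu\defs M_0/|\partial B_1(0)|$ and suppose that $\io n_0\ge M_0$, so that $M(R,t)\ge\mu$ for all $t$. We define
\[
  \omega\defs\Big(1-\frac M\mu\Big)_+\qquad\text{and}\qquad y(t)\defs\frac\mu3\int_0^Rr^{a-1}\omega^3(r,t)\dr.
\]
Then $0\le y\in C^0([0,\Tm))\cap C^1((0,\Tm))$. Moments which are nonlinear in the accumulated mass were used by Cie\'slak and Lauren\c cot \cite{CL} for a quasilinear system with signal production. Their advantage is that, wherever the density is very large, diffusion contributes to $y'$ with a favourable sign.

\begin{lemma}\label{lem:moment}
For $t\in(0,\Tm)$, let $\rho(t)\in(0,R)$ be the smallest radius with $M(\rho(t),t)=\frac\mu2$. Then
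\begin{equation}\label{moment}
  y(t)\ge\frac{\mu}{24a}\,\rho(t)^a\qquad\text{and}\qquad y'(t)\le C_*-\frac\chi4\,J(\rho(t),t),
\end{equation}
where $C_*\defs NK_D\,\mu\,(R^N+N\mu)^{m-1}$.
\end{lemma}

\begin{proof}
On $(0,\rho(t))$ we have $\omega\ge\frac12$, which gives the first inequality. By \eqref{Meq},
\[
  y'=-\int_0^Rr^{a+N-2}\omega^2(A(n))_r\dr-\chi\int_0^Rr^{a-1}\omega^2w_rM_r\dr.
\]
As $w_rM_r\ge0$, the second term on the right is at most $-\frac\chi4J(\rho(t),t)$.

We denote the first term by $P$. Since $\omega(R,t)=0$ and $(\omega^2)_r=-\frac2\mu\omega r^{N-1}n$, integration by parts shows that
\[
  P=\int_0^Rr^{a+N-3}A(n)\,\omega\,\Big((a+N-2)\omega-\frac2\mu r^Nn\Big)\dr.
\]
Because $a+N-2\le2N$ and $\omega\le1$, the integrand can only be positive where $r^Nn<N\mu$. At such points, $m\ge1$ and \eqref{a} imply
\[
  A(n)\le K_D\,n(1+n)^{m-1}\le K_D(R^N+N\mu)^{m-1}\,r^{2-a}\,n.
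\]
Consequently,
\[
  P\le2NK_D(R^N+N\mu)^{m-1}\int_0^R\omega^2M_r\dr=2NK_D(R^N+N\mu)^{m-1}\,\frac\mu3\le C_*.\qedhere
\]
\end{proof}

Combining the two lemmata, we see that a small value of $y$ has to decrease at a definite rate.

\begin{proof}[Proof of Theorem~\ref{th:blowup}]
Let $J_*\defs\frac4\chi(C_*+1)$. By \eqref{a}, both $N-a$ and $N+2-2a$ are positive. We can therefore choose $\rho_*\in(0,R)$ such that
\begin{equation}\label{rho}
  \Big(2\rho_*^{N-a}J_*\Big)^{\frac12}+\Big(\frac{\rho_*^{N+2-2a}}{N+2-2a}\,J_*^2\Big)^{\frac13}<\frac\mu2.
\end{equation}
We put $r_*\defs\frac{\rho_*}3$ and $y_*\defs\frac\mu{24a}\rho_*^a$. None of these numbers depends on $n_0$, $\gamma$ or $g$.

If $\int_{B_{r_*}(0)}n_0\ge M_0$, then $\omega(r,0)=0$ for $r\ge r_*$. As $a\ge2$,
\[
  y(0)\le\frac\mu{3a}\,r_*^a\le\frac\mu{27a}\,\rho_*^a<y_*.
\]
Let $t\in(0,\Tm)$ be such that $y(t)\le y_*$. The first part of \eqref{moment} gives $\rho(t)\le\rho_*$. Since $M(\rho(t),t)=\frac\mu2$, Lemma~\ref{lem:taxis} and \eqref{rho} force $J(\rho(t),t)>J_*$. The second part of \eqref{moment} then yields $y'(t)\le-1$.

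Hence $y$ never reaches $y_*$, and $y(t)\le y(0)-t$ for all $t\in(0,\Tm)$. As $y$ is nonnegative, $\Tm\le y(0)<\infty$. By \eqref{ext}, $\limsup_{t\nearrow\Tm}\|n(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{proof}

\appendix
\section{A linear parabolic problem}\label{sec:linear}

The proof of Lemma~\ref{lem:local} relies on known facts about the conormal problem
\begin{equation}\label{linear}
  \begin{cases}
    n_t=\nabla\cdot(d\nabla n-nb) & \text{in }\Om\times(0,T),\\
    (d\nabla n-nb)\cdot\nu=0 & \text{on }\partial\Om\times(0,T),\\
    n(\cdot,0)=n_0 & \text{in }\Om,
  \end{cases}
\end{equation}
with a scalar function $d$ and a vector field $b$. We state them in the form in which they are used.

\begin{lemma}\label{lem:linear}
Assume \eqref{Om}, and let $\beta\in(0,1)$, $\Lambda\ge1$ and $T\in(0,\Lambda]$. Let $d$ and $b$ be measurable with $\frac1\Lambda\le d\le\Lambda$ and $|b|\le\Lambda$, and let $n_0\ge0$ satisfy $\|n_0\|_{C^\beta(\Ombar)}\le\Lambda$.
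\begin{enumerate}
\item[(i)] Problem \eqref{linear} has a unique weak solution $n\in C^0([0,T];L^2(\Om))\cap L^2((0,T);W^{1,2}(\Om))$. It is nonnegative, and $\|n\|_{C^{\theta,\theta/2}(\Ombar\times[0,T])}\le C$ with $\theta\in(0,1)$ and $C>0$ depending only on $\Om$, $\beta$ and $\Lambda$.
\item[(ii)] If $d$ and $b$ are H\"older continuous on $\Ombar\times[0,T]$, then for each $t_0\in(0,T)$ there is $\theta\in(0,1)$ such that $n\in C^{1+\theta,(1+\theta)/2}(\Ombar\times[t_0,T])$.
\item[(iii)] If $d,b\in C^{1+\theta,(1+\theta)/2}(\Ombar\times[t_0,T])$ for some $\theta\in(0,1)$ and $t_0\in(0,T)$, then $n\in C^{2,1}(\Ombar\times(t_0,T])$, and the first two lines of \eqref{linear} hold pointwise for $t>t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), see \cite[Chapter~III]{LSU}, \cite[Chapter~VI]{LiebermanBook} and \cite[Theorem~4]{DiBenedetto}. After multiplying $n$ by a cutoff function in time, (ii) follows from \cite[Theorem~1.1]{Lieberman}, and (iii) follows from \cite[Theorem~IV.5.3]{LSU} and uniqueness of weak solutions.
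\end{proof}

\end{document}
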